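\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Reflective modular forms and rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a modular variety of orthogonal type of dimension $n\ge 3$ is
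rationally connected if it carries a reflective modular form of weight $k>mn$,
where $m$ is the largest multiplicity of a zero. No condition is imposed at the
cusps. If $k=mn$, the variety is rationally connected, or birational to a conic
bundle over a variety of Kodaira dimension $0$, or itself of Kodaira dimension $0$.
Every strongly reflective cusp form of weight $n$ yields an irreducible Calabi--Yau
variety with canonical singularities. For a non-cuspidal strongly reflective form of
weight $n$ and its reflection group we give an exact criterion for rational
connectedness. Exceptions exist in dimensions $3$ and $6$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A modular form for an orthogonal group of signature $(2,n)$ is reflective if all its
zeros lie on the ramification divisor of the modular projection. It is strongly
reflective if the zeros are also simple. Gritsenko \cite[Theorem 1.5]{G} showed that a
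strongly reflective form of weight $k>n$, or a non-cuspidal one of weight $n$, forces the
modular variety to have Kodaira dimension $-\infty$. A cuspidal one of weight $n$ gives
Kodaira dimension $0$ for an explicit subgroup. He conjectured that his three examples
of the latter kind have Calabi--Yau models.

Gritsenko and Hulek \cite{GH} allowed zeros of multiplicity up to $m$ and proved
uniruledness for $k>mn$. Maeda and Odaka \cite{MO} interpreted this inequality as a log
canonical Fano structure on the Baily--Borel compactification. They deduced rational
chain connectedness modulo the cusps at which the form does not vanish, and observed
that rational connectedness follows when there are no such cusps. The general theory of
Fano varieties cannot remove this restriction, as the cone over a plane cubic shows.

In this paper we remove it, and we also treat the limit case $k=mn$.
The main result is Theorem \ref{main} in \S 1. For $k>mn$ the modular variety is always
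rationally connected. For $k=mn$ the base of its maximal rationally connected fibration
has dimension $0$, $n-1$ or $n$. The idea is that a base of any other dimension would
split the volume form defined by the modular form, or its residue at the boundary, into
a product of two closed forms. We construct this splitting in \S 2 and show in \S 3
that it is incompatible with the modular structure.

In \S 4 we prove that the varieties of Kodaira dimension $0$ in Gritsenko's theorem
are Calabi--Yau varieties in the strict sense, with canonical singularities.
In \S 5 we decide, for the reflection group of a strongly reflective form, when the base
has dimension $n-1$. Two examples show that this does happen, so the inequality $k>mn$
cannot be weakened even for non-cuspidal forms.

\section{Reflective modular forms of large weight}

Let $L$ be an even lattice of signature $(2,n)$ with $n\ge 3$, let $\cD=\cD(L)$ be its
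domain of type IV, and let $\Gamma<\Orth^+(L)$ be of finite index. We write
$\cF_L(\Gamma)=\Gamma\backslash\cD$ and denote by $X$ its Baily--Borel compactification.
The boundary of $X$ consists of finitely many points and curves, the zero-dimensional and
one-dimensional cusps. Characters of modular forms are of finite order.

For $r\in L$ with $(r,r)<0$ let $\sigma_r$ be the reflection in $r$, and let
$\cD_r\subset\cD$ be the divisor orthogonal to $r$. We call $\cD_r$ a {\it mirror} of
$\Gamma$ if $\sigma_r$ or $-\sigma_r$ belongs to $\Gamma$. The ramification divisors of
$\cD\to\cF_L(\Gamma)$ are exactly the mirrors, and the ramification index is $2$
(see \cite[Corollary 2.13]{GHS}). A non-constant form $F\in M_k(\Gamma,\chi)$ is
{\bf reflective} if all components of $\dv F$ are mirrors. We denote by $m$ their largest
multiplicity. If $m=1$, then $F$ is {\bf strongly reflective}.

A variety is called {\it rationally connected} if two general points of a smooth projective
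model lie on a rational curve. Every smooth projective variety has a
{\it maximal rationally connected (MRC) fibration}. This is a dominant rational map with
rationally connected general fibres to a smooth projective variety $T$ which is not uniruled
(see \cite{GrHS}). The variety is rationally connected if and only if $T$ is a point.

\begin{theorem}\label{main}
Let $F\in M_k(\Gamma,\chi)$ be reflective with largest multiplicity $m$, and let $k\ge mn$.
\begin{enumerate}
\item[\rm 1)] If $k>mn$, or if $F$ is non-zero at some zero-dimensional cusp, then
$\cF_L(\Gamma)$ is rationally connected.
\item[\rm 2)] Let $k=mn$, and let $F$ vanish at all zero-dimensional cusps without being a
cusp form. Then $\cF_L(\Gamma)$ is either rationally connected or birational to a conic bundle
over a variety of dimension $n-1$ and Kodaira dimension $0$.
\item[\rm 3)] Let $k=mn$, and let $F$ be a cusp form. Then either $\cF_L(\Gamma)$ is rationally
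connected, or $F$ has multiplicity $m$ along every mirror, $X$ has canonical singularities and
$K_X\sim_\QQ0$. In the latter case the Kodaira dimension is $0$.
\end{enumerate}
\end{theorem}

\noindent
{\bf Example 1.} {\it Kummer surfaces.}
The moduli space of Kummer surfaces associated to $(1,21)$-polarised abelian surfaces is
$\cF_L(\Orth^+(L))$ for $L=2U\oplus\langle-42\rangle$, where $U$ is the hyperbolic plane.
It was shown to be uniruled in \cite[Theorem 3.1]{GH} by means of a reflective form with
$k=12$ and $m=3$. By Theorem \ref{main} it is rationally connected. The same holds for every
variety to which the criterion \cite[Theorem 2.1]{GH} applies.
\smallskip

The theorem is proved in \S 3. We use the terminology of \cite{Ko} for singularities of pairs.
Recall that if $(V,\Delta)$ is a projective klt pair with $-(K_V+\Delta)$ ample, then $V$ is
rationally connected (see \cite{Z2}, \cite{HM}). We also need the following known results.

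\begin{proposition}\label{known}
Let $(V,\Delta)$ be a projective log canonical pair with $\Delta\ge0$ and
$K_V+\Delta\sim_\QQ0$. Let $V\dashrightarrow T$ be a dominant rational map to a smooth
projective variety which is not uniruled.
\begin{enumerate}
\item[\rm a)] The Kodaira dimension $\kappa(T)$ is $0$ {\rm(\cite[Main Theorem]{Z1})}.
\item[\rm b)] Any finite set of divisors over $V$ of discrepancy $-1$ appears on a crepant dlt
modification $(V',\Delta')\to(V,\Delta)$ whose exceptional divisors all have discrepancy $-1$.
Every component $B$ of $\Delta'$ of coefficient $1$ is normal, and the different of
$\Delta'-B$ on $B$ is effective {\rm(\cite[1.38 and Chapter 4]{Ko})}.
\item[\rm c)] Every such $B$ dominates $T$ {\rm(\cite[Proposition 19]{KX})}.
\end{enumerate}
\end{proposition}

\section{Splitting of multivalued volume forms}

Let $V$ be a normal projective variety of dimension $d$. By a {\it cover} of $V$ we mean a
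normal variety with a dominant, generically finite rational map to $V$. Birational models are
included. A {\it multivalued $p$-form} on $V$ is an expression $\alpha=u^{1/N}\alpha_0$, where
$u$ is a non-zero rational function and $\alpha_0$ is a non-zero rational $p$-form.
For a prime divisor $P$ on a cover of $V$ we pull $\alpha$ back and put
$$
\ord_P\alpha=\tfrac1N\ord_Pu+\ord_P\alpha_0 .
$$
Near a general point of $P=\{w=0\}$ we can then write
\begin{equation}\label{local}
\alpha=w^c\alpha',\qquad c=\ord_P\alpha,
\end{equation}
with $\alpha'$ holomorphic and nowhere zero. If $P'$ lies over $P$ on a further cover, the map
has the form $(t,y)\mapsto(t^e,y)$ near a general point of $P'$. Hence
\begin{equation}\label{ram}
1+\ord_{P'}\alpha\le e\,(1+\ord_P\alpha),\quad\text{with equality if }p=d.
\end{equation}
Suppose that a simply connected manifold maps to a cover of $V$ by a local isomorphism, and that
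$\alpha$ has order $0$ along all divisors meeting the image. Then the divisor of $u$ on this
manifold is divisible by $N$, so a branch of $\alpha$ is a single-valued holomorphic form on it.

We call $\alpha$ {\it regular} if it has non-negative order along all divisors of a smooth
projective model of $V$. Then $\alpha^{\otimes N}$ is a holomorphic tensor, so the same is true
on every cover. We say that $\alpha$ is {\it of the first kind} if it becomes a single-valued
holomorphic form on some smooth projective cover. A regular form, or a square integrable form of
degree $d$, is holomorphic on every smooth projective cover on which $u^{1/N}$ is rational.
Such forms are therefore of the first kind.

\begin{lemma}\label{orders}
We use the notation of {\rm(\ref{local})}.
\begin{enumerate}
\item[\rm a)] If $\alpha$ is of the first kind, then it is closed and $c>-1$.
\item[\rm b)] If $\alpha$ is closed and $c\ne0$, then $\alpha'=dw\wedge\beta+w\beta'$ with
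$\beta$ and $\beta'$ holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Holomorphic forms on a smooth projective variety are closed, and $c>-1$ follows from
(\ref{ram}). In b) we have $0=d\alpha=w^{c-1}(c\,dw\wedge\alpha'+w\,d\alpha')$. Hence
$dw\wedge\alpha'$ vanishes at the points of $P$.
\end{proof}

The next proposition extends to multivalued forms the non-degeneracy of the wedge product on a
variety with trivial canonical class (see \cite{GKP}). It is in the spirit of Bogomolov's
decomposition theorem and its version for klt pairs \cite{MW}, but only classical Hodge theory
is needed.

\begin{proposition}\label{split}
Let $\Omega$ be a square integrable multivalued $d$-form on $V$ with $\ord_P\Omega\le0$ for all
prime divisors $P\subset V$. Let $\omega$ be a regular multivalued $p$-form, and put $q=d-p$.
Then there is a multivalued $q$-form $\eta$ of the first kind such that
$$
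\Omega=\omega\wedge\eta .
$$
It has the following properties.
\begin{enumerate}
\item[\rm a)] If $P$ is a prime divisor on a cover of $V$ and $\ord_P\Omega\le0$, then
$\ord_P\omega=0$ and $\ord_P\eta=\ord_P\Omega$.
\item[\rm b)] Let $V'$ be a smooth projective cover on which $\eta$ is single-valued and
holomorphic, with $V'\to V$ a morphism. Then $\eta$ restricts to zero on every prime divisor of
$V'$ whose image in $V$ has dimension less than $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Omega=u^{1/N}\Omega_0$ and $\omega=v^{1/N}\omega_0$. The extension
$\CC(V)(u^{1/N},v^{1/N})$ of $\CC(V)$ is Galois with abelian group $\mathfrak G$.
Let $Y\to V$ be a projective $\mathfrak G$-equivariant resolution of the normalisation of $V$ in
this field. On $Y$ the forms $\Omega$ and $\omega$ are holomorphic, and $\mathfrak G$ acts on
them by characters $\chi_\Omega$ and $\chi_\omega$.

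Embed $V$ in a projective space with Fubini--Study form $\rho$. In a standard affine chart with
coordinates $x_j$ write $\rho^q=\sum h_{IJ}\,dx_I\wedge d\bar x_J$, where $|I|=|J|=q$.
Define $\phi_I$ by $dx_I\wedge\omega=\phi_I\Omega$. The rational function $\phi_I^N$ on $V$ has
no polar divisor in the chart, so it is regular there by normality. Thus $\phi_I$ is holomorphic
on the preimage of the chart in $Y$. The forms
$$
\theta=\sum_{I,J}\phi_I\,h_{IJ}\,d\bar x_J
$$
satisfy $\Omega\wedge\theta=(-1)^{pq}\rho^q\wedge\omega$. This identity determines $\theta$ on a
dense open set, so the local expressions glue to a smooth $(0,q)$-form on $Y$.
Since $\bar\partial\rho^q=0$, each $\sum_Jh_{IJ}\,d\bar x_J$ is $\bar\partial$-closed, and hence
so is $\theta$.

By Hodge theory $\theta=\bar\eta+\bar\partial\psi$ for a unique holomorphic $q$-form $\eta$ on
$Y$. Stokes' theorem gives
$$
\int_Y\Omega\wedge\bar\eta\wedge\bar\omega=\int_Y\Omega\wedge\theta\wedge\bar\omega
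=\pm\int_Y\rho^q\wedge\omega\wedge\bar\omega\ne0,
$$
because $\rho$ is positive on a dense open subset of $Y$. So $\omega\wedge\eta\ne0$.

The group $\mathfrak G$ acts on $\theta$ by $\chi_\omega/\chi_\Omega$, and therefore on $\eta$ by
$\chi_\Omega/\chi_\omega$. It follows that $\eta$ is a multivalued form on $V$ and that
$\omega\wedge\eta=\phi\,\Omega$ with $\phi\in\CC(V)^*$. This form is of the first kind, so
$\ord_P\phi>-1-\ord_P\Omega\ge-1$ for all $P\subset V$. Thus $\phi$ has no poles and is constant.
We rescale $\eta$ so that $\phi=1$.

a) Let $a\le0$, $b\ge0$ and $c>-1$ be the orders of $\Omega$, $\omega$ and $\eta$ along $P$.
Then $a-b-c<1$ is the order of the holomorphic form $\omega'\wedge\eta'$, so it is $0$.
If $b>0$, then $c<0$, and Lemma \ref{orders} b) applies to both $\omega$ and $\eta$.
It shows that $\omega'\wedge\eta'$ vanishes along $P$, a contradiction. Hence $b=0$ and $c=a$.

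b) Let $P\subset V'$ be such a divisor. On a smooth projective cover dominating $V'$ and $Y$,
choose a prime divisor mapping onto $P$, and let $\widetilde P$ be a resolution of it.
All $d\bar x_J$ pull back to zero on $\widetilde P$, and hence so does $\theta$.
The pull-back of $\bar\eta$ to $\widetilde P$ is therefore antiholomorphic and
$\bar\partial$-exact, so it is zero.
\end{proof}

\section{Differential forms on modular varieties}

Fix a neat normal subgroup $\Gamma'<\Gamma$ of finite index on which $\chi$ is trivial.
Let $M$ be a smooth projective toroidal compactification of $\Gamma'\backslash\cD$ whose boundary
$D$ has simple normal crossings (see \cite{AMRT}). There is a generically finite morphism
$M\to X$. After refining the fans, we may assume that each zero-dimensional cusp is the image of
a component of $D$. Such a component contains a dense torus orbit, so it is rational.

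Over each one-dimensional cusp of $\Gamma'$ lies exactly one component $\cK$ of $D$ which
dominates it. We call $\cK$ a {\it Kuga divisor}. There are linear coordinates
$Z=(\tau,z,\tau')$ on a tube realisation of $\cD$, with $z\in\CC^{n-2}$ and
$(Z,Z)=2\tau\tau'-(z,z)$, in which $\cK$ has the equation $\exp(2\pi i\tau'/h)=0$ for some
$h>0$. The part of $\cK$ over the modular curve is a smooth proper family of abelian varieties.
It is the quotient of $\HH\times\CC^{n-2}$ by a freely acting group, which contains the
translations $z\mapsto z+a\tau+b$ for all sufficiently divisible $a,b\in\ZZ^{n-2}$.

\begin{lemma}\label{kuga}
Let $\mathcal U\subset\HH$ be a disc, and let $\alpha$ be a closed holomorphic $p$-form on
$\mathcal U\times\CC^{n-2}$ with $p\ge1$. If $\alpha$ is invariant under $z\mapsto z+a\tau+b$ for
all $a,b\in N\ZZ^{n-2}$, then $\alpha$ is divisible by $d\tau$.
\end{lemma}

\begin{proof}
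On the compact torus over $\tau$ the form restricts to $\sum_{|I|=p}c_I(\tau)\,dz_I$.
Consider the real subtori spanned by the vectors $Ne_i$ ($i\in I$) and by the vectors $N\tau e_i$
($i\in I$), where $(e_i)$ is the standard basis. The periods of $\alpha$ over them are
$N^pc_I(\tau)$ and $N^p\tau^pc_I(\tau)$. Both are constant since $\alpha$ is closed.
Hence $c_I=0$.
\end{proof}

Let $\lambda$ be the line bundle of modular forms of weight $1$ on $M$. It is big.
The form of $L$ induces a non-degenerate quadratic form on the cotangent bundle of $\cD$ with
values in $\lambda^2$. By Mumford's theory of canonical extensions \cite{Mu}, it extends to a
non-degenerate form on $\Omega^1_M(\log D)$, and $\Omega^n_M(\log D)\cong\lambda^n$.
We obtain a holomorphic star operator
$$
*:\ \Omega^q_M(\log D)\ \xrightarrow{\ \sim\ }\ \Omega^{n-q}_M(\log D)\otimes\lambda^{2q-n}.
$$
In tube coordinates it is the Hodge star of the constant form $(dZ,dZ)$.
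For a covector $l$ let $\iota_l$ be the contraction with the dual vector. At any point we have
\begin{equation}\label{star}
l\wedge\alpha=l\wedge*\alpha=0\quad\Longrightarrow\quad
\iota_l\alpha=0\ \text{ and }\ (l,l)\,\alpha=0,
\end{equation}
since $l\wedge*\alpha=\pm*\iota_l\alpha$ and
$\iota_l(l\wedge\alpha)+l\wedge\iota_l\alpha=(l,l)\alpha$.

For single-valued forms the inequality in the next lemma is the known vanishing theorem in
degrees below $n/2$ (see \cite{Ma}).

\begin{lemma}\label{half}
Let $\alpha$ be a multivalued $q$-form of the first kind on $M$, with $0<q<n$.
Suppose that $\ord_P\alpha\ge0$ for all prime divisors $P\not\subset D$.
Then $q\ge n/2$. If $q=n/2$, then $*\alpha$ is closed.
\end{lemma}

\begin{proof}
If $\alpha$ has order $c<0$ along a component of $D$, then Lemma \ref{orders} gives
$\alpha=w^{c+1}(\frac{dw}w\wedge\beta+\beta')$ with $c+1>0$. So $\alpha$ has non-negative order
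everywhere as a section of $\Omega^q_M(\log D)$. Let $\cL\subset\Omega^q_M(\log D)$ be the
saturated invertible subsheaf spanned by $\alpha_0$. Then $\alpha^{\otimes N}$ is a non-zero
section of $\cL^N$.

The star operator embeds $\cL\otimes\lambda^{n-2q}$ in $\Omega^{n-q}_M(\log D)$.
By the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}, an invertible subsheaf of
$\Omega^{n-q}_M(\log D)$ has Iitaka dimension at most $n-q<n$. If $2q<n$, then
$\cL\otimes\lambda^{n-2q}$ is big, a contradiction.

If $2q=n$, take a smooth projective cover mapping to $M$ on which $\alpha$ is single-valued and
the preimage of $D$ has simple normal crossings. There $*\alpha$ is a global logarithmic form.
Such forms are closed by \cite[3.2.14]{De}.
\end{proof}

From now on $F$ is as in Theorem \ref{main}. We attach to it a pair $(X,\Delta)$, as in
\cite{MO}. Let $N\ge2$ be sufficiently divisible. If $k>mn$, the $\Gamma$-modular forms of weight
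$N(k-mn)$ embed $X$ in a projective space, and we let $G$ be a general one. If $k=mn$, we put
$G=1$. Then
$$
\Omega=(F^N/G)^{1/mN}\,dZ
$$
is a multivalued $n$-form on $X$, where $dZ$ is the holomorphic volume element of the tube
domain. Let $R_j\subset X$ be the branch divisors, and let $m_j\ge0$ be the multiplicity of $F$
along the mirrors over $R_j$. By (\ref{ram}),
\begin{equation}\label{Delta}
\Delta:=-\dv_X\Omega=\sum_j\frac{m-m_j}{2m}\,R_j+\frac1{mN}\dv_XG\ \ge\ 0 .
\end{equation}
Thus $K_X+\Delta\sim_\QQ0$, and the discrepancy of a divisor $P$ over $X$ with respect to
$(X,\Delta)$ is $\ord_P\Omega$. On $M$ we have
\begin{equation}\label{onM}
\dv_M\Omega=\frac1m\dv_MF-\frac1{mN}\dv_MG-D,
\end{equation}
and $D+\dv_MG$ has simple normal crossings by Bertini's theorem.

It follows from (\ref{ram}) and (\ref{onM}) that $(X,\Delta)$ is log canonical.
Every component of $D$ on which $F$ is not identically zero induces a divisor over $X$ of
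discrepancy $-1$. If $F$ is a cusp form, then $(X,\Delta)$ is klt and $\Omega$ is square
integrable.

\begin{proposition}\label{noforms}
If $F$ is a cusp form and $k=mn$, then $X$ has no regular multivalued $p$-form with $0<p<n$.
\end{proposition}

\begin{proof}
Let $\omega$ be such a form. Proposition \ref{split} gives $\Omega=\omega\wedge\eta$ with $\eta$
of degree $q=n-p$. Let $P\not\subset D$ be a prime divisor of $M$, and let $a$ be the order of
$\Omega$ along its image in $X$. By Proposition \ref{split} a), $\eta$ has the same order there.
If $P$ does not come from a mirror, then $a=0$ and $\ord_P\eta=0$. If it does, then
$-\frac12\le a\le0$ and $M\to X$ is locally given by $w=t^2$. For $a<0$,
Lemma \ref{orders} gives
$$
\eta=w^a(dw\wedge\beta+w\beta')=t^{2a+1}(2\,dt\wedge\beta+t\beta').
$$
So $\ord_P\eta\ge0$ in all cases. Lemma \ref{half} now applies to both $\omega$ and $\eta$.
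We get $p=q=n/2\ge2$, and both $\eta$ and $*\eta$ are closed.

Suppose that $\eta$ has non-zero order along a mirror $\cD_r=\{t=0\}$. Then so does $*\eta$, and
Lemma \ref{orders} b) gives $dt\wedge\eta'=dt\wedge*\eta'=0$ at the general point of $\cD_r$.
The conormal vector $dt$ is not isotropic, because $(r,r)\ne0$. This contradicts (\ref{star}).

Hence $\eta$ has order $0$ along every $P\not\subset D$. It is therefore a holomorphic form on
$\cD$, on which $\Gamma$ acts by a character of finite order. After shrinking $\Gamma'$, it is a
single-valued form of the first kind on $M$, so it is holomorphic on $M$.

The lattice $L$ has rank at least $5$, so there is a zero-dimensional cusp. Consider the Fourier
expansion
$$
\eta=\sum_la(l)\,e^{2\pi i(l,Z)}
$$
at this cusp. Here $l$ runs through a lattice in a rational quadratic space of signature
$(1,n-1)$, and the $a(l)$ are constant $q$-forms. Since $\eta$ and $*\eta$ are closed,
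(\ref{star}) gives $\iota_la(l)=0$ and $(l,l)\,a(l)=0$. The form $a(0)$ is invariant under an
arithmetic subgroup of $\SO(1,n-1)$. Such a subgroup is Zariski dense, so $a(0)=0$.
Thus $a(l_0)\ne0$ for some isotropic $l_0\ne0$.

The vector $l_0$ determines a Kuga divisor $\cK$ and coordinates $(\tau,z,\tau')$ in which $l_0$
points in the $\tau'$-direction. The terms of the expansion which are independent of $\tau'$ have
$l$ isotropic and orthogonal to $l_0$, that is, $l\in\QQ l_0$. Their coefficients do not involve
$d\tau'$, because $\iota_la(l)=0$. Therefore
$$
\eta|_\cK=\sum_{l\in\QQ l_0}a(l)\,e^{2\pi i(l,Z)}\ne0 .
$$
But the image of $\cK$ in $X$ is a curve and $q\ge2$. This contradicts
Proposition \ref{split} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X\dashrightarrow T$ be the MRC fibration of a smooth model, and suppose that $p=\dim T>0$.
By Proposition \ref{known} a) we have $\kappa(T)=0$. A root of a non-zero pluricanonical form of
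$T$ is a regular multivalued $p$-form $\omega$ on $T$. Its pull-back under any dominant rational
map is again regular, and we denote it by the same letter.
\smallskip

{\it Case 1: $F$ is non-zero at a zero-dimensional cusp.}
A rational component of $D$ over this cusp induces a unirational divisor over $X$ of discrepancy
$-1$. By Proposition \ref{known} b) and c), this divisor dominates $T$. Then $T$ is uniruled, a
contradiction.
\smallskip

{\it Case 2: $F$ vanishes at all zero-dimensional cusps but is not a cusp form.}
Choose a Kuga divisor $\cK$ on which $F$ is not identically zero. Let $f(\tau)$ and $g(\tau)$ be
the restrictions of $F$ and $G$ to it. Then $f$ is a non-zero elliptic cusp form.
As $G$ is general, $g$ is non-zero at the cusps, and its zeros are simple and distinct from those
of $f$.

The divisor $\cK$ induces a divisor $B$ of discrepancy $-1$, which we realise on a dlt
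modification of $(X,\Delta)$. By Proposition \ref{known}, $B$ is normal and dominates $T$.
In particular $p\le n-1$. Let $\Omega_B$ be the Poincar\'e residue of $\Omega$ along $B$.
Its divisor is minus the different, so it has order $\le0$ along every prime divisor of $B$.
The variety $\cK$ is a cover of $B$, and on it
\begin{equation}\label{residue}
\Omega_B=\mathrm{const}\cdot(f^N/g)^{1/mN}\,d\tau\wedge dz_1\wedge\dots\wedge dz_{n-2}.
\end{equation}
Put $\tau=x+iy$. The square norm of this form is a constant times the integral of
$|f^N/g|^{2/mN}y^{n-2}\,dx\,dy$ over a fundamental domain of the modular curve. This is finite,
since $f$ decays exponentially at the cusps and $mN\ge2$. Proposition \ref{split} on $B$ therefore
gives
$$
\Omega_B=\omega\wedge\eta .
$$

Let $\mathcal U\subset\HH$ be a disc on which $f$ and $g$ have no zeros. By (\ref{residue}) and
Proposition \ref{split} a), the forms $\omega$ and $\eta$ have order $0$ along all divisors of
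$\cK$ which meet the image of $\mathcal U\times\CC^{n-2}$. So they are closed holomorphic forms on
$\mathcal U\times\CC^{n-2}$. The lattice translations multiply them by roots of unity of bounded
order. If $p<n-1$, both forms have positive degree and are divisible by $d\tau$, by
Lemma \ref{kuga}. Then $\omega\wedge\eta=0$, which is false.

Hence $p=n-1$, the function $\eta$ is constant, and
\begin{equation}\label{top}
\Omega_B=\mathrm{const}\cdot\omega\quad\text{on }B.
\end{equation}
In particular $\Omega_B$ is regular. If $k>mn$, then $g$ has positive weight and is non-zero at
the cusps, so it has a zero in $\HH$. This gives a pole of (\ref{residue}), a contradiction.
So $k=mn$, and the general fibre of the MRC fibration is a rational curve. This is the second
alternative in 2).
\smallskip

{\it Case 3: $F$ is a cusp form.}
If $k>mn$, put $\Delta_0=\Delta-\frac1{mN}\dv_XG$. Then $(X,\Delta_0)$ is klt and
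$-(K_X+\Delta_0)$ is ample. So $X$ is rationally connected, a contradiction.

If $k=mn$, then $p=n$ by Proposition \ref{noforms}. By Proposition \ref{split}, $\Omega$ is a
constant multiple of $\omega$, so it is regular. Hence $\Delta=0$ and all discrepancies are
non-negative. In view of (\ref{Delta}), this is the second alternative in 3).
\end{proof}

\section{Modular varieties of Calabi--Yau type}

A {\it quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale
in codimension one. Let $V$ be a projective variety with canonical singularities and $K_V\sim0$.
As in \cite{GKP}, it is an {\it irreducible Calabi--Yau variety} if no quasi-\'etale cover of $V$
has a non-zero holomorphic $p$-form on its smooth locus for $0<p<\dim V$.

\begin{lemma}\label{covers}
Every quasi-\'etale cover $X_1\to X$ is the Baily--Borel compactification of $\cF_L(\Gamma_1)$
for a subgroup $\Gamma_1<\Gamma$ of finite index with the same mirrors as $\Gamma$.
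\end{lemma}

\begin{proof}
By purity, the cover is \'etale over the smooth locus of $X$. The preimage $\cD^\circ$ of this
locus in $\cD$ has complement of codimension at least $2$, so it is simply connected.
Hence $\cD^\circ\to X$ lifts to $X_1$, and $\Gamma$ permutes the finitely many lifts.
Let $\Gamma_1$ be the stabiliser of one of them. Two lifts which agree at a point are equal, so
$\Gamma_1\backslash\cD^\circ\to X_1$ is birational. Thus $X_1$ and the compactification of
$\cF_L(\Gamma_1)$ are both the normalisation of $X$ in the same field. The mirrors agree because
$X_1\to X$ is unramified in codimension one.
\end{proof}

Let $F\in M_n(\Gamma,\chi)$ be strongly reflective. An element $g\in\Gamma$ multiplies
$\Omega=F\,dZ$ by $\chi(g)\det(g)$. Suppose that $g=\pm\sigma_r$ and that $F$ vanishes on
$\cD_r$. In suitable local coordinates $g$ acts by $(t,y)\mapsto(-t,y)$, and $\Omega$ is
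$t\,dt\wedge dy$ times a unit. So $g$ fixes $\Omega$. Therefore $F$ is also strongly reflective
for $\Gamma_\chi=\ker(\chi\cdot\det)$.

\begin{theorem}\label{CY}
Let $F\in M_n(\Gamma,\chi)$ be a strongly reflective cusp form. Then the Baily--Borel
compactification of $\cF_L(\Gamma_\chi)$ is an irreducible Calabi--Yau variety.
In particular, $\cF_L(\Gamma_\chi)$ has a projective model $Y$ with $\QQ$-factorial terminal
singularities such that $K_Y\sim0$ and $H^p(Y,\cO_Y)=0$ for $0<p<n$.
\end{theorem}

\begin{proof}
We may replace $\Gamma$ by $\Gamma_\chi$. Then $\Omega$ is a single-valued rational form on $X$,
so its orders are integers. By (\ref{Delta}) they are $0$ along all divisors of $X$.
They exceed $-1$ along all divisors over $X$, since the pair is klt. So $K_X\sim0$ and $X$ has
canonical singularities.

Let $X_1\to X$ be a quasi-\'etale cover. By Lemma \ref{covers}, $F$ is strongly reflective for
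the corresponding group $\Gamma_1$, so $X_1$ also has canonical singularities.
A holomorphic form on the smooth locus of such a variety extends to a resolution
(see \cite[Theorem 1.4]{GKKP}). By Proposition \ref{noforms} for $\Gamma_1$, it is zero if its
degree lies strictly between $0$ and $n$.

For $Y$ we take a crepant $\QQ$-factorial terminalisation of $X$
(see \cite[Corollary 1.4.3]{BCHM}). It has rational singularities, so the vanishing of
$H^p(Y,\cO_Y)$ follows from Hodge symmetry on a resolution.
\end{proof}

\noindent
{\bf Example 2.} {\it Gritsenko's three cusp forms.}
Put $L(S)=2U\oplus S(-1)$. The cusp forms $\Delta_{7,D_5}$, $\Delta_{6,2A_2}$ and
$\Delta_{4,2A_1}$ of \cite[Theorems 3.2, 4.2 and 5.1]{G} have weight $n$. Their divisors are
invariant under $\Gamma=\Orth^+(L(S))$. By Koecher's principle they are modular forms for
$\Gamma$ with a character, and they are strongly reflective for this group.
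Theorem \ref{CY} gives irreducible Calabi--Yau varieties of dimensions $7$, $6$ and $4$.

For $D_5$ we have $\Gamma_\chi=\pm\widetilde{\SO}{}^+(L(D_5))$, so we get a model of the variety
$\mathcal{SM}(D_5)$ of \cite[Theorem 2.2]{G}. In the other two cases $n$ is even, and the
subgroups of $\SO^+(L)$ named in that theorem have no mirrors. Our statement concerns the larger
groups $\Gamma_\chi$, which are the ones supplied by \cite[Theorem 1.5]{G}. With these groups,
the conjecture in \cite[\S 2, Remark 1]{G} holds if terminal singularities are allowed.

\section{Non-cuspidal forms of canonical weight}

Let $F\in M_n(\Gamma,\chi)$ be strongly reflective. Let $W$ be the group generated by $-1$ and
the reflections $\sigma_r$ with $\cD_r\subset\dv F$. It is a non-central normal subgroup of
$\pm\Gamma$, so it has finite index by Margulis' normal subgroup theorem \cite{Mar}.
Up to sign, it is the smallest group for which $F$ is reflective. For this group the alternative
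in part 2) of Theorem \ref{main} is decided by counting cusps.

\begin{theorem}\label{exact}
Suppose that $F$ vanishes at all zero-dimensional cusps but is not a cusp form.
Let $\nu$ be the number of one-dimensional cusps of $\cF_L(W)$ on which $F$ is not identically
zero. Then $\nu=1$ or $\nu=2$.
\begin{enumerate}
\item[\rm 1)] If $\nu=1$, then $\cF_L(W)$ and $\cF_L(\Gamma)$ are rationally connected.
\item[\rm 2)] If $\nu=2$, then $\cF_L(W)$ is birational to $T\times\PP^1$, where $T$ has Kodaira
dimension $0$ and geometric genus $1$.
\end{enumerate}
\end{theorem}

The bound $\nu\le2$ and the product structure also follow from Koll\'ar's description of
Calabi--Yau pairs with disconnected dual complex (see \cite[Paragraph 16]{KX}).
The main point is assertion 1).

\begin{proof}
We use the notation of \S 3 for the group $W$. As in \S 4, the form $\Omega=F\,dZ$ is
single-valued on $X$ and has order $0$ along all divisors of $X$. By (\ref{onM}), a divisor over
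$M$ along which $\Omega$ has order $-1$ is centred at a stratum of $D$ not contained in
$\dv_MF$. All strata other than the Kuga divisors lie over zero-dimensional cusps.
So there are exactly $\nu$ divisors $B_1,\dots,B_\nu$ over $X$ of discrepancy $-1$.
All other discrepancies are non-negative integers.

Let $X'\to X$ be a dlt modification extracting the $B_i$. Choose a resolution
$\widetilde X\to X'$ on which the $B_i$ are smooth and disjoint and the MRC fibration is a
morphism $\widetilde X\to T$. Then
$$
\dv_{\widetilde X}\Omega=E-\sum_iB_i,
$$
with $E$ effective and exceptional over $X'$. The residue of $\Omega$ is a non-zero holomorphic
form on each $B_i$. Consider the exact sequence
$$
H^0\bigl(K_{\widetilde X}+\textstyle\sum_iB_i\bigr)\longrightarrow
\bigoplus_iH^0(K_{B_i})\longrightarrow H^1(K_{\widetilde X}).
$$
Its first term is $\CC\,\Omega$, since $\dv_X\Omega=0$. If $\nu\ge2$, it follows that
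$h^{n-1,0}(\widetilde X)=h^1(K_{\widetilde X})>0$, so $\widetilde X$ is not rationally connected.

Now suppose that $\widetilde X$ is not rationally connected. By Theorem \ref{main},
$\dim T=n-1$, $\kappa(T)=0$, and the general fibre $C$ over $T$ is a smooth rational curve.
The fibres of a resolution of a dlt pair are rationally chain connected (see \cite[\S 1]{HM}).
So the components of $E$ are uniruled, and none of them dominates $T$. Therefore
$$
\sum_iB_i\cdot C=-K_{\widetilde X}\cdot C=2 .
$$
Every $B_i$ dominates $T$, so $\nu\le2$. If $\nu=2$, then $B_1\to T$ is birational, which gives
2). It remains to exclude $\nu=1$.

Assume $\nu=1$ and put $B=B_1$. By (\ref{top}) we may scale $\omega$ so that its branches on $B$
are $\Omega_B$ times roots of unity. Choose a branch of $\omega$ near a general point of $T$ and
write $\Omega=\zeta\wedge\omega$. On the fibre $C$ the $1$-form $\zeta$ has no zeros and has two
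simple poles, with residues of absolute value $1$. So $C\setminus B$, with the metric $|\zeta|$,
is a flat cylinder of circumference $2\pi$.

We claim that $b=\ord_P\omega$ is zero for every prime divisor $P\subset X$. Suppose that $b>0$.
Near a general point of $P=\{w=0\}$ write $\omega=w^b\omega'$, and let $\xi$ be the vector field
whose contraction with $\Omega$ is $\omega'$. It is holomorphic, nowhere zero and tangent to the
fibres over $T$. By Lemma \ref{orders} b) it is also tangent to $P$. Hence there are
$\delta,c>0$ such that, for all nearby points $x$, the integral disc
$t\mapsto\exp(t\xi)x$, $|t|<\delta$, is embedded and satisfies $|w|\le c|w(x)|$.

For general $x$ this disc is an open subset of one of the cylinders above, and
$|\zeta|=|w|^{-b}|dt|$ on it. So the disc contains the metric ball of radius
$\delta(c|w(x)|)^{-b}$ about $x$. When $x$ is close to $P$, this radius exceeds $\pi$, and the
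ball contains a loop which is not contractible in the cylinder. This is impossible in a disc, and
the claim follows.

By the claim, adjoining the root which occurs in $\omega$ gives a quasi-\'etale cover of $X$.
It is trivial by Lemma \ref{covers}, because $W$ is generated by reflections and $-1$.
So $\omega$ is single-valued on $\widetilde X$, and $\Omega_B/\omega$ is a non-zero constant on the
irreducible variety $B$. The two residues of $\zeta$ on $C$ both equal this constant.
This contradicts the residue theorem.
\end{proof}

\noindent
{\bf Example 3.} {\it A Siegel threefold.}
We use the isomorphism $\Sp_2(\ZZ)/\pm1\cong\SO^+(L(A_1))$. The relation between six-fold products
of theta-constants and the Fermat quartic goes back to van Geemen and Nygaard \cite{vGN}
(see also \cite{OY}).

The four theta-constants of second order $a,b,c,d$ map $\Gamma(2,4)\backslash\HH_2$ birationally
to $\PP^3$ (see \cite{Ru}), and
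\begin{align*}
\theta_{0000}^2&=a^2+b^2+c^2+d^2, &\theta_{0100}^2&=2(ab+cd),\\
\theta_{0001}^2&=a^2-b^2+c^2-d^2, &\theta_{1111}^2&=2(ad-bc).
\end{align*}
Let $\Gamma<\Gamma(2,4)$ be the subgroup fixing the ratios of these four even theta-constants.
Let $F$ be the product of the other six, which has weight $3$.

The product of all ten has only simple zeros. They are the fixed divisors of the conjugates of
$\mathrm{diag}(1,-1,1,-1)$, all of which lie in $\Gamma(2,4)$. Such an involution multiplies each
of our ratios by a sign. If it fixes a component of $\dv F$, the sign is $+1$, because the ratio
is finite and non-zero at a general point of that component. So $F$ is strongly reflective for
$\Gamma$.

The four quadrics above span the same space as the products of $a+ic$ and $b+id$ with $a-ic$ and
$b-id$. Their ratios and $t=(a+ic)/(a-ic)$ therefore generate $\CC(\PP^3)$. It follows that
$\Gamma\backslash\HH_2$ is birational to the product of $\PP^1$ and the $\mathrm{K3}$ surface
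$$
\theta_{0000}^4=\theta_{0001}^4+\theta_{0100}^4+\theta_{1111}^4 .
$$
The base of the MRC fibration has dimension $2$, so we are in the second alternative of part 2)
of Theorem \ref{main}.
\smallskip

\noindent
{\bf Example 4.} {\it The lattice $L=2U(4)\oplus D_4(-1)$.}
We use a form of Gritsenko and Nikulin \cite[\S 6.4]{GN}, which can be obtained as follows.
We have $L(4A_1)^\vee(4)=2U(4)\oplus4A_1(-1)$. On this lattice the form $\Delta_{2,4A_1}$ of
\cite[Theorem 5.1]{G} has simple zeros exactly along the divisors of the $(-2)$-vectors.
There are three lattices of index $2$ in $D_4$ which contain $2D_4^\vee$, each isomorphic to
$4A_1$. Every $(-2)$-vector of $L$ lies in exactly one of the three corresponding sublattices of
$L$. The product $F$ of the three copies of $\Delta_{2,4A_1}$ is thus strongly reflective of
weight $6=n$, and its divisor is given by all $(-2)$-vectors of $L$.

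Let $H=2U$, with hyperbolic basis $e_1,f_1,e_2,f_2$, and let $L_0=H\oplus D_4(-1)$.
We identify $L$ with the sublattice of vectors whose $H$-component is divisible by $2$. Put
$$
A=L_0/2L_0^\vee=A'\oplus A'',\qquad A'=H\otimes\mathbb F_2,\quad A''=D_4/2D_4^\vee .
$$
Then $L$ is the preimage of $A''$, and the bilinear form modulo $2$ is non-degenerate on $A''$.
The form $F$ vanishes at the cusp of an isotropic sublattice if and only if some $(-2)$-vector of
$L$ is orthogonal to that sublattice.

Let $e\in L_0$ be primitive and isotropic. Some non-zero class $v\in A''$ is orthogonal to $e$
modulo $2$, and the vectors in $v$ have norm $2$ modulo $4$. The discriminant form of $D_4$ is
anisotropic, so $e$ is $\Orth(L_0)$-equivalent to $e_1$ by Eichler's criterion.
Every class in $A$ of norm $2$ modulo $4$ which is orthogonal to $e_1$ contains a $(-2)$-vector
orthogonal to $e_1$. Indeed, it contains $\varepsilon e_1+e_2-f_2$ or $\varepsilon e_1+x+d$, where
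$\varepsilon\in\{0,1\}$, $x\in\{0,e_2,f_2\}$ and $d$ is a root of $D_4$. Hence $v$ contains a
$(-2)$-vector orthogonal to $e$, and $F$ vanishes at all zero-dimensional cusps.

Take roots $d_1,d_2\in D_4(-1)$ with $(d_1,d_2)=1$. The sublattice
$$
J=\langle\,e_1+f_1+d_1,\ e_2+f_2-f_1+d_2\,\rangle\subset L_0
$$
is primitive and isotropic. Every $(-2)$-vector of $L$ has odd product with one of its two
generators, so $F$ is not identically zero on the cusp $J$. The same holds for the sublattice $J'$
obtained by exchanging the two copies of $U$. The group $W$ acts trivially on $A/A''=A'$.
The images of $J$ and $J'$ in $A'$ are different, since only the second contains $e_2+f_2$.
Thus $\nu\ge2$. By Theorem \ref{exact}, $\cF_L(W)$ is birational to $T\times\PP^1$ for a fivefold
$T$ of Kodaira dimension $0$.
\smallskip

\noindent
{\bf Conclusion.}
In Gritsenko's theorem, Kodaira dimension $-\infty$ can be replaced by rational connectedness,
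with one type of exception. For the reflection group of the form, this exception is characterised
by Theorem \ref{exact}. We do not know in which dimensions other than $3$ and $6$ it occurs.
We have not decided whether the rationally connected varieties of Theorem \ref{main} are
unirational, or whether the three Calabi--Yau varieties of Example 2 have smooth minimal models.

\begin{thebibliography}{GKKP}

\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport, Y.-S. Tai,
{\it Smooth compactifications of locally symmetric varieties.} 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan,
{\it Existence of minimal models for varieties of log general type.}
J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem[De]{De} P. Deligne, {\it Th\'eorie de Hodge II.} Publ. Math. IH\'ES {\bf 40} (1971).

\bibitem[EV]{EV} H. Esnault, E. Viehweg, {\it Lectures on vanishing theorems.} Birkh\"auser, 1992.

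\bibitem[vGN]{vGN} B. van Geemen, N. Nygaard,
{\it On the geometry and arithmetic of some Siegel modular threefolds.}
J. Number Theory {\bf 53} (1995).

\bibitem[GrHS]{GrHS} T. Graber, J. Harris, J. Starr,
{\it Families of rationally connected varieties.} J. Amer. Math. Soc. {\bf 16} (2003).

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell,
{\it Differential forms on log canonical spaces.} Publ. Math. IH\'ES {\bf 114} (2011).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell,
{\it Singular spaces with trivial canonical class.} Adv. Stud. Pure Math. {\bf 70} (2016).

\bibitem[G]{G} V. Gritsenko, {\it Reflective modular forms in algebraic geometry.} arXiv:1005.3753.

\bibitem[GH]{GH} V. Gritsenko, K. Hulek, {\it Uniruledness of orthogonal modular varieties.}
J. Algebraic Geom. {\bf 23} (2014).

\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran,
{\it The Kodaira dimension of the moduli of K3 surfaces.} Invent. Math. {\bf 169} (2007).

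\bibitem[GN]{GN} V. Gritsenko, V. Nikulin,
{\it Lorentzian Kac--Moody algebras with Weyl groups of $2$-reflections.} arXiv:1602.08359.

\bibitem[HM]{HM} C. Hacon, J. McKernan, {\it On Shokurov's rational connectedness conjecture.}
Duke Math. J. {\bf 138} (2007).

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model program.}
Cambridge Univ. Press, 2013.

\bibitem[KX]{KX} J. Koll\'ar, C. Xu, {\it The dual complex of Calabi--Yau pairs.}
Invent. Math. {\bf 205} (2016).

\bibitem[Ma]{Ma} S. Ma, {\it Vector-valued orthogonal modular forms.} arXiv:2209.10135.

\bibitem[MO]{MO} Y. Maeda, Y. Odaka, {\it Fano Shimura varieties with mostly branched cusps.}
arXiv:2105.08254.

\bibitem[Mar]{Mar} G. A. Margulis, {\it Discrete subgroups of semisimple Lie groups.} Springer, 1991.

\bibitem[MW]{MW} S. Matsumura, J. Wang,
{\it Structure theorem for projective klt pairs with nef anti-canonical divisor.} arXiv:2105.14308.

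\bibitem[Mu]{Mu} D. Mumford, {\it Hirzebruch's proportionality theorem in the non-compact case.}
Invent. Math. {\bf 42} (1977).

\bibitem[OY]{OY} T. Okazaki, T. Yamauchi,
{\it On some Siegel threefold related to the tangent cone of the Fermat quartic surface.}
arXiv:1310.1662.

\bibitem[Ru]{Ru} B. Runge, {\it On Siegel modular forms. Part I.}
J. Reine Angew. Math. {\bf 436} (1993).

\bibitem[Z1]{Z1} Q. Zhang, {\it On projective varieties with nef anticanonical divisors.}
Math. Ann. {\bf 332} (2005).

\bibitem[Z2]{Z2} Q. Zhang, {\it Rational connectedness of log $\QQ$-Fano varieties.}
J. Reine Angew. Math. {\bf 590} (2006).

\end{thebibliography}

\end{document}
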